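\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bq}{\mathbb Q}
\newcommand{\libc}{\widehat{\mathbb L}}
\newcommand{\lasu}{\mathfrak L}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\colim}{\operatorname*{colim}}

\begin{document}

\title{Lie models classify the rational completions of finite complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

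\begin{abstract}
The realization of the complete Lie model of a finite connected complex is its Bousfield--Kan $\bq$-completion. Outside the nilpotent range this space may have uncountable homology, and self-equivalences which no morphism of models induces. We prove that it nevertheless determines the model: two finite connected complexes have homotopy equivalent $\bq$-completions if and only if their minimal Lie, or Sullivan, models are isomorphic. There is no hypothesis on the fundamental groups. We also show that complexes with isomorphic models need not be joined by rational homology equivalences.
\end{abstract}

\section*{Introduction}

Buijs, F\'elix, Murillo and Tanr\'e attach to every simplicial set a complete differential graded Lie algebra (cDGL), and to every cDGL $L$ a simplicial set
$$
\langle L\rangle=\Hom_{\rm cDGL}(\lasu_\bullet,L),
$$
with the aim of extending Quillen's rational homotopy theory \cite{qui} to all spaces \cite{book}. In \cite{inf} they identify $\langle L\rangle$ with Getzler's nerve of $L$, a deformation retract of its space of Maurer--Cartan forms. If $L_X$ and $A_X$ are the minimal Lie and Sullivan models of a finite connected complex $X$, then
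$$
\langle L_X\rangle\simeq\langle A_X\rangle\simeq X^\wedge_\bq ,
$$
the Bousfield--Kan $\bq$-completion of $X$ \cite{bk}; see \cite[Theorem 12.2]{bg} and \cite[Theorem 11.14]{book}.

For nilpotent spaces the converse is the classification theorem of Quillen and Sullivan \cite{qui,su,bg}: the realization determines the model. The reason is that $X\to X^\wedge_\bq$ is then a rational homology equivalence, so that the model of $X$ is also the model of $X^\wedge_\bq$. The same argument applies to all $\bq$-good spaces, which is the setting of the comparison results of F\'elix, Fuentes and Murillo \cite{ffm}. It breaks down for the simplest non-nilpotent complexes. Ivanov and Mikhailov proved that $H_2((S^1\vee S^1)^\wedge_\bq;\bq)$ is uncountable \cite{im}, and Golub has shown that $S^1\vee Y$ is $\bq$-bad unless $Y$ is rationally acyclic \cite{go}. Moreover, self-equivalences of $X^\wedge_\bq$ need not preserve the classes which come from the model (Remark \ref{shear}). We prove that the classification theorem holds all the same.

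\begin{theorem}\label{main}
For finite connected complexes $X$ and $Y$ the following are equivalent:
\begin{itemize}
\item[(i)] $X^\wedge_\bq$ and $Y^\wedge_\bq$ are homotopy equivalent.
\item[(ii)] The minimal Sullivan models of $X$ and $Y$ are isomorphic.
\item[(iii)] The minimal Lie models of $X$ and $Y$ are isomorphic.
\end{itemize}
\end{theorem}

The new implication is (i)$\Rightarrow$(ii). No map between $X$ and $Y$ is given, and the equivalence in (i) is not assumed to respect the towers which define the completions.

\begin{corollary}
The homotopy type of $X^\wedge_\bq$ determines the Betti numbers of the finite connected complex $X$, its rational cohomology algebra with all Massey products, and whether $X$ is formal.
\end{corollary}

To our knowledge this was not known even for the Betti numbers. The closest earlier result concerns fundamental groups: the Malcev completion of a finitely generated group is its own completion \cite[\S13]{bo}, so that its topology is determined by its group structure. Theorem \ref{main} is a statement of this kind for homotopy types.

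The proof rests on the fact that an arbitrary map between completions has a derivative (Theorem \ref{derivative}). One consequence is the following continuity property. By the \emph{center} of a space we mean the set of elements of $\pi_{\ge2}$ whose Whitehead products with $\pi_{\ge 2}$ vanish.

\begin{theorem}\label{continuity}
Let $X$, $Y$ be finite connected complexes and let $f\colon X^\wedge_\bq\to Y^\wedge_\bq$ be a pointed homotopy equivalence. Then there is a morphism of models whose realization agrees with $f$ on $\pi_{\ge2}$ modulo the center. If the center is zero, this morphism is an isomorphism.
\end{theorem}

For nilpotent complexes, the conditions of Theorem \ref{main} also amount to the existence of a chain of rational homology equivalences. This part of the classical theory does not extend.

\begin{theorem}\label{zigzag}
There are two finite complexes of dimension $4$, with fundamental group $\mathbb Z$, which have isomorphic minimal models and are not joined by any zigzag of rational homology equivalences of spaces.
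\end{theorem}

Thus the relation on finite complexes which the models classify is equivalence of completions, and it is strictly coarser than rational homology equivalence.

Section \ref{prelim} fixes the notation and collects three lemmas on Sullivan algebras. The derivative is constructed in Section \ref{deriv}. Theorems \ref{main} and \ref{continuity} are proved in Section \ref{classif}, and Theorem \ref{zigzag} in Section \ref{example}. The finiteness of the complexes is used both to construct the derivative and to control the center. We do not know whether Theorem \ref{main} holds for all spaces of finite type.

\section{Preliminaries}\label{prelim}

The ground field is $\bq$, and $M^\sharp$ is the graded dual of $M$, with $(M^\sharp)_n=(M^n)^\sharp$. Our references for Sullivan algebras are \cite{bg,fht1,fht2}. A minimal Sullivan algebra $A=(\Lambda V,d)$, $V=V^{\ge1}$, is not assumed to be of finite type. Its augmentation is denoted by $\varepsilon$. Its realization $\langle A\rangle$ is a connected pointed space, and we write
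$$
\pi(A)=\bigoplus_{n\ge2}\pi_n\langle A\rangle=(V^{\ge2})^\sharp .
$$
The Whitehead product on $\pi(A)$ is dual, up to sign, to the quadratic part of $d$. Its center is denoted by $Z(A)$. A morphism $g\colon B\to A$ induces $g_*\colon\pi(A)\to\pi(B)$.

If $A$ is the minimal model of a finite connected pointed complex $X$, the adjoint $\eta\colon X\to\langle A\rangle$ of $A\to A_{PL}(X)$ is the $\bq$-completion. For any minimal Sullivan algebra $B$, the assignment $g\mapsto\langle g\rangle\eta$ is a bijection from pointed homotopy classes of morphisms $B\to A$ to pointed homotopy classes of maps $X\to\langle B\rangle$.

Let $D(A)$ be the derived category of differential graded $A$-modules. For $g\colon B\to A$ we have the functors $D(B)\to D(A)$,
$$
g^*E=A\otimes^L_BE,\qquad g^!G=\RHom_B(A,G).
$$
They satisfy
$$
g^!(E^\sharp)\cong(g^*E)^\sharp,\qquad (gh)^!\cong g^!h^! .
$$
The \emph{fibre} of $G\in D(A)$ is the graded vector space $\Fib(G)=H(\varepsilon^!G)$. Note that $\Fib(g^!G)=\Fib(G)$. A semifree module $E=A\otimes M$ is \emph{minimal} if $dM\subset A^+\otimes M$, and then $\Fib(E^\sharp)=M^\sharp$.

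An element $a\in\pi_n\langle A\rangle$, $n\ge2$, defines a morphism $A\to\bq\oplus\bq e$, where $|e|=n$ and $e^2=0$. Apply $\RHom_A(-,G)$ to the exact sequence $0\to\bq e\to\bq\oplus\bq e\to\bq\to0$. The connecting homomorphism is an operator
$$
\theta_a\colon\Fib(G)_k\longrightarrow\Fib(G)_{k+n-1},
$$
natural in $G$. On $\Fib(g^!G)=\Fib(G)$ we have $\theta_a=\theta_{g_*a}$. If $G=(A\otimes M)^\sharp$ with $A\otimes M$ minimal, $\theta_a$ is dual, up to sign, to the contraction with $a$ of the component $M\to V\otimes M$ of the differential.

Let $\Omega_A=A\otimes\delta V^{\ge2}$ be the module of K\"ahler differentials of $A$ relative to the subalgebra $\Lambda V^1$. The universal derivation $\delta$ has degree $0$ and commutes with $d$. This module is minimal semifree, and we call
$$
\T_A=\Omega_A^\sharp
$$
the \emph{tangent module} of $A$. By the above,
\begin{equation}\label{theta}
\Fib(\T_A)=\pi(A),\qquad\theta_a=\pm[a,-],
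\end{equation}
with a sign depending only on degrees. We stress that morphisms between tangent modules are arbitrary morphisms in $D(A)$. They need not be dual to morphisms between modules of differentials.

\begin{lemma}\label{conservative}
If $H^{>m}(A)=0$ for some $m$, a morphism in $D(A)$ which is bijective on fibres is an isomorphism.
\end{lemma}

\begin{proof}
The cone $G$ satisfies $\RHom_A(\bq,G)=0$. Let $I$ be the sum of $A^{>m}$ and a complement of the cocycles in $A^m$. It is an acyclic ideal. The powers of the augmentation ideal form a finite filtration of $A/I$, whose quotients are sums of shifts of $\bq$. Hence $G\cong\RHom_A(A/I,G)=0$.
\end{proof}

Next comes a version of Fitting's lemma.

\begin{lemma}\label{fitting}
Let $u$ be an endomorphism of a minimal Sullivan algebra $A$ with cohomology of finite type. Then $u$ is locally finite, and $A=A_0\oplus J$, where $A_0$ is a differential subalgebra on which $u$ is bijective and $J$ is a differential ideal on which $u$ is locally nilpotent. The generators may be chosen as $V=V_0\oplus W$, with $A_0=\Lambda V_0$ and $J=(W)$. If $H^1(u)$ is injective, then $W^1=0$.
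\end{lemma}

\begin{proof}
The elements killed by some non-zero polynomial in $u$ form a subalgebra $A'$. Well order a basis of $V$ so that degrees do not decrease and each $dv$ involves only earlier generators. Suppose that the generators before $v$ lie in $A'$. Then $P(u)dv=0$ for some $P\ne0$, so $P(u)v$ is a cocycle. As $H(A)$ is of finite type, $Q(u)P(u)v=db$ for some $Q\neq0$ and some $b$ of degree $|v|-1$. Since $b\in A'$, we get $v\in A'$. Thus $u$ is locally finite.

Let $J$ be the union of the kernels of the powers of $u$. Let $A_0$ be the sum of the finite dimensional $u$-stable subspaces on which $u$ is bijective. Then $A=A_0\oplus J$, both summands are stable under $d$, $A_0$ is a subalgebra and $J$ is an ideal. Lift the induced decomposition of the indecomposables to $V_0\subset A_0$ and $W\subset J$. The inclusions $\Lambda V_0\subset A_0$ and $(W)\subset J$ are equalities, because $A=\Lambda V_0\oplus(W)$.

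Finally, $V^1=A^1$ is the union of the $u$-stable subspaces defined by $V^1_{(0)}=0$ and $V^1_{(k)}=d^{-1}(\Lambda^2V^1_{(k-1)})$. Suppose $W^1\ne0$, and take $0\ne w\in W^1\cap V^1_{(k)}$ with $k$ minimal. Then $V^1_{(k-1)}\subset A_0$, so $dw\in A_0\cap J=0$. Hence $w$ is a non-zero class in $H^1(A)$ killed by a power of $u$.
\end{proof}

We shall need the following known facts on the Lusternik--Schnirelmann category of minimal Sullivan algebras.
\begin{itemize}
\item[(C1)] If $H^{>m}(A)=0$ then $\cat A\le m$. If $A\to A'$ is a surjective morphism of minimal Sullivan algebras, then $\cat A'\le\cat A$. This is the Mapping Theorem \cite[Chapter 9]{fht2}.
\item[(C2)] Let $\Lambda U$ be minimal and of finite type, with $U=U^{\ge2}$ and $\cat\Lambda U\le m$. Then the radical of its homotopy Lie algebra is finite dimensional. The part of the radical lying in the odd homotopy groups has dimension at most $m$. See \cite{radical} or \cite[\S\S35, 36]{fht1}.
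\item[(C3)] If moreover $\dim U<\infty$, then $\dim U^{\rm even}\le\dim U^{\rm odd}\le m$ \cite[\S32]{fht1}.
\end{itemize}

\begin{lemma}\label{bound}
Let $A$ be a minimal Sullivan algebra with $H^{>m}(A)=0$.
\begin{itemize}
\item[(i)] The odd degree part of $Z(A)$ has dimension at most $m$.
\item[(ii)] Let $A\to\Lambda W$ be a surjection onto a minimal Sullivan algebra with $W=W^{\ge2}$ and $Z(\Lambda W)=\pi(\Lambda W)$. Then $\dim W\le2m$.
\end{itemize}
\end{lemma}

\begin{proof}
The differential of $A/(V^1)$ gives $\pi(A)$ the structure of an $L_\infty$-algebra. Its operations send elements of degrees $n_1,\dots,n_k\geq 2$, $k\ge2$, to an element of degree $\sum n_i-1$. Hence finitely many homogeneous elements generate a subalgebra $P$ of finite type. The annihilator of $P$ in $V$ generates a differential ideal. The quotient $\Lambda U$ is a minimal Sullivan algebra of finite type, with $U=U^{\ge2}$ and $\pi(\Lambda U)=P$. By (C1) it has category at most $m$.

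If the chosen elements are central they lie in the radical of $P$, and (i) follows from (C2). For (ii), apply the construction to $\Lambda W$. Then $P$ is abelian. It is therefore finite dimensional by (C2), and of dimension at most $2m$ by (C3). As the chosen elements were arbitrary, $\dim W\le 2m$.
\end{proof}

\section{The derivative of a map between completions}\label{deriv}

This section contains the only step of the classification in which spaces intervene.

\begin{theorem}\label{derivative}
Let $A$ be the minimal model of a finite connected pointed complex $X$, let $B$ be a minimal Sullivan algebra, and let $f\colon\langle A\rangle\to\langle B\rangle$ be any pointed map. Choose $g\colon B\to A$ such that $\langle g\rangle\eta$ and $f\eta$ are pointed homotopic. Then there is a morphism
$$
Df\colon\T_A\longrightarrow g^!\T_B
$$
in $D(A)$ which induces $f_*\colon\pi(A)\to\pi(B)$ on fibres.
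\end{theorem}

The point is that the map on fibres is $f_*$, while the base change is along $g$.

For the proof we regard algebras and modules as objects of the $\infty$-categories obtained by inverting quasi-isomorphisms \cite{lu}. Then $\langle B\rangle$ is the space of morphisms $z\colon B\to\bq$. We write $\bq_z$ for the corresponding $B$-algebra. A \emph{local system} on a space is a functor from that space to $D(\bq)$. For instance, each $E\in D(B)$ defines the local system $z\mapsto\bq_z\otimes^L_BE$ on $\langle B\rangle$.

\begin{lemma}\label{functor}
There is a functor $T$ from pointed spaces to $D(\bq)$ with the following properties.
\begin{itemize}
\item[(i)] $H_nT(S,s)$ is naturally isomorphic to $\pi_n(S,s)\otimes\bq$ for $n\ge2$, and is zero for $n<2$.
\item[(ii)] For each minimal Sullivan algebra $B$ there is an equivalence of local systems on $\langle B\rangle$,
$$
T(\langle B\rangle,z)\simeq(\bq_z\otimes^L_B\Omega_B)^\sharp,
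$$
which induces the identity of $\pi(B)$ at the base point.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q$ be the functor of derived indecomposables of augmented commutative algebras, that is, the fibre of the cotangent complex at the augmentation. If $K$ is a finite simply connected pointed complex, the homology of $Q(A_{PL}K)^\sharp$ is $\pi_*(K)\otimes\bq$, by Sullivan's theorem. Put
$$
T(S,s)=\colim_{K\to(S,s)}Q(A_{PL}K)^\sharp ,
$$
where the colimit runs over all pointed maps from such complexes. These complexes are closed under finite colimits of pointed spaces, so the colimit is filtered. Moreover $\colim\pi_n(K)=\pi_n(S,s)$ for $n\ge2$: surjectivity is seen on spheres, and injectivity by attaching a cell. This proves (i).

A pointed map $K\to(\langle B\rangle,z)$ is the same as a morphism of augmented algebras $(B,z)\to A_{PL}K$. Applying $Q$ and dualizing gives a map
$$
T(\langle B\rangle,z)\longrightarrow Q(B,z)^\sharp ,
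$$
natural in $z$. At the base point, and in degrees $n\ge2$, it induces the standard isomorphism $\pi_n\langle B\rangle\cong(V^n)^\sharp$, where $B=\Lambda V$. Since $\langle B\rangle$ is connected, this map identifies the source with the truncation $\tau_{\ge2}Q(B,z)^\sharp$ for all $z$.

The cotangent complex of $B$ is $B\otimes\delta V$, and $\Omega_B$ is its quotient by $B\otimes\delta V^1$. Hence $(\bq_z\otimes^L_B\Omega_B)^\sharp\to Q(B,z)^\sharp$ exhibits the same truncation. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem $\ref{derivative}$]
We first pass from local systems on $X$ to $A$-modules, in the manner of the Morita theory of Dwyer and Greenlees \cite{dg}. The map $\eta$ is a family of morphisms $A\to\bq_x$, $x\in X$, for which $A\to\lim_X\bq_x$ is an equivalence. By restriction of scalars along these morphisms, any local system $\G$ on $X$ becomes a diagram of $A$-modules. We set
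$$
C(\G)=\colim_X\G\in D(A).
$$
For $E\in D(A)$, let $\G_E$ be the local system $x\mapsto(\bq_x\otimes^L_AE)^\sharp$. The duals of the maps $E\to\bq_x\otimes^L_AE$ define a natural morphism
\begin{equation}\label{chains}
C(\G_E)\longrightarrow E^\sharp .
\end{equation}
It is an equivalence. Indeed, for $E=A$ it is the equivalence $C_*(X;\bq)\to A^\sharp$. Both sides take colimits in $E$ to limits, because $X$ is finite and finite colimits commute with limits in a stable $\infty$-category. Finally, the shifts of $A$ generate $D(A)$ under colimits.

If $x_0$ is the base point, the structure map $\G_{x_0}\to C(\G)$ has an adjoint
\begin{equation}\label{stalk}
\G_{x_0}\longrightarrow\varepsilon^!C(\G),
\end{equation}
natural in $\G$. For $\G=\G_E$, and through (\ref{chains}), this is the canonical equivalence $(\varepsilon^*E)^\sharp\simeq\varepsilon^!(E^\sharp)$.

Now $f$ induces a morphism of local systems on $X$,
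$$
T(\langle A\rangle,\eta(x))\longrightarrow T(\langle B\rangle,f\eta(x)).
$$
By Lemma \ref{functor}, its source is $\G_{\Omega_A}$. By the same lemma and the homotopy $f\eta\simeq\langle g\rangle\eta$, its target is $\G_{g^*\Omega_B}$. At $x_0$ it induces $f_*$. Applying $C$ and (\ref{chains}) we obtain
$$
Df\colon\Omega_A^\sharp\longrightarrow(g^*\Omega_B)^\sharp\cong g^!\T_B .
$$
By the naturality of (\ref{stalk}), $Df$ induces $f_*$ on fibres.
\end{proof}

\begin{corollary}\label{central}
In the situation of Theorem $\ref{derivative}$,
$$
f_*[a,b]=[g_*a,f_*b]\quad\text{for all }a,b\in\pi(A).
$$
If $f$ is a homotopy equivalence, then $Df$ is an isomorphism and $f_*-g_*$ takes its values in $Z(B)$. If in addition $B$ is the minimal model of a finite complex, $H^1(g)$ is an isomorphism.
\end{corollary}

\begin{proof}
The map induced by $Df$ on fibres commutes with $\theta_a$. By (\ref{theta}), this is the stated formula. We also have $f_*[a,b]=[f_*a,f_*b]$, so $f_*a-g_*a$ commutes with the image of $f_*$. If $f$ is an equivalence, $f_*a-g_*a$ is therefore central, and $Df$ is an isomorphism by Lemma \ref{conservative}.

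A finitely generated group and its Malcev completion have the same first rational homology \cite[\S13]{bo}. Hence $H^1(A)\to H^1(\langle A\rangle;\bq)$ is an isomorphism, inverse to $\eta^*$, and likewise for $B$. These isomorphisms identify $H^1(g)$ with $H^1(f)$.
\end{proof}

\begin{remark}\label{shear}
In general $f$ is not homotopic to the realization of any morphism. Let $X=(S^1\vee S^1)\times S^1\times S^3$, so that
$$
X^\wedge_\bq\simeq(S^1\vee S^1)^\wedge_\bq\times K(\bq,1)\times K(\bq,3).
$$
By \cite{im} the first factor carries a non-zero class $\xi$ of degree $2$. Let $\iota_1,\iota_3$ be the fundamental classes of the other two factors. The self-equivalence $f$ which fixes the first two coordinates and sends $\iota_3$ to $\iota_3+\xi\iota_1$ is not homotopic to the identity. But $\xi$ vanishes on $S^1\vee S^1$, so $f\eta\simeq\eta$. A morphism realizing $f$ would then be homotopic to the identity, which is impossible.
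\end{remark}

\section{The classification theorem}\label{classif}

Our task is to turn the morphism $g$ of Corollary \ref{central} into an isomorphism. We first show that the two models are linear extensions of a common retract. We then compare these extensions.

\begin{proposition}\label{linear}
Let $A$ be a minimal Sullivan algebra with finite dimensional cohomology, and let $u$ be an endomorphism of $A$ such that:
\begin{itemize}
\item[(a)] $H^1(u)$ is injective;
\item[(b)] $\id-u_*$ maps $\pi(A)$ into $Z(A)$;
\item[(c)] $\T_A\cong u^!\T_A$ in $D(A)$.
\end{itemize}
Write $A=A_0\oplus J$ as in Lemma $\ref{fitting}$, let $p\colon A\to A_0$ be the projection, and put $\N=J/J^2$. Then $\N$ is a minimal semifree $A_0$-module on finitely many generators, all of odd degree $\geq3$, and
$$
A\cong\operatorname{Sym}_{A_0}\N,\qquad p^!\T_A\cong\T_{A_0}\oplus\N^\sharp .
$$
If $Z(A)=0$, then $u$ is an automorphism.
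\end{proposition}

\begin{proof}
Let $i\colon A_0\to A$ be the inclusion and write $A=\Lambda V_0\otimes\Lambda W$ as in Lemma \ref{fitting}. By (a), $W=W^{\ge2}$.

\smallskip
\emph{Step 1: $W$ is finite dimensional.} The surjection $A\to A/(V_0)=\Lambda W$ identifies $\pi(\Lambda W)=W^\sharp$ with a $u_*$-stable subspace of $\pi(A)$. Since $u$ is locally nilpotent on $J$, the map $\id-u$ is bijective on the indecomposables of $\Lambda W$. Hence $\id-u_*$ is bijective on $W^\sharp$, and (b) gives $W^\sharp\subset Z(A)$. By Lemma \ref{bound}(ii), $\dim W<\infty$. If $Z(A)=0$ we get $W=0$, which is the last assertion.

\smallskip
\emph{Step 2: $\T_A$ is pulled back from $A_0$.} By Step 1, $u^n(W)=0$ for some $n$. So $u^n=i\beta$ for a morphism $\beta\colon A\to A_0$. Iterating (c) gives
$$
\T_A\cong(u^n)^!\T_A\cong i^!G,\qquad G=\beta^!\T_A .
$$
Since $pi=\id$, applying $p^!$ to this isomorphism identifies $G$ with $p^!\T_A$. We thus obtain an isomorphism
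$$
\psi\colon\T_A\longrightarrow i^!p^!\T_A\quad\text{with}\quad p^!\psi=\id .
$$

\emph{Step 3: the relative differentials are pulled back from $A_0$.} Let $\Omega_{A/A_0}=A\otimes\delta W$ be the module of differentials relative to $A_0$. It is minimal semifree of finite rank, and $p^*\Omega_{A/A_0}=J/J^2=\N$. As $V^1\subset V_0$, there is an exact sequence of semifree modules
$$
0\longrightarrow i^*\Omega_{A_0}\longrightarrow\Omega_A\longrightarrow\Omega_{A/A_0}\longrightarrow0 .
$$
After applying $p^*$, it is split by the map on differentials induced by $p$. Therefore
$$
p^!\T_A=\T_{A_0}\oplus\N^\sharp .
$$
Consider the composite
$$
\Omega_{A/A_0}^\sharp\longrightarrow\T_A\stackrel{\psi}{\longrightarrow}i^!\T_{A_0}\oplus i^!\N^\sharp\longrightarrow i^!\N^\sharp=(i^*\N)^\sharp .
$$
The functor $p^!$ takes it to the identity of $\N^\sharp$. So it is bijective on fibres, and it is an isomorphism by Lemma \ref{conservative}.

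The modules $\Omega_{A/A_0}$ and $i^*\N$ are semifree of finite rank. They have finite dimensional cohomology, and are therefore isomorphic in $D(A)$ to their biduals. It follows that there is a quasi-isomorphism of $A$-modules
$$
\vartheta\colon\Omega_{A/A_0}\longrightarrow A\otimes_{A_0}\N .
$$
Both modules being minimal semifree, $\bq\otimes_A\vartheta$ is bijective.

\smallskip
\emph{Step 4: linearization.} We integrate $\vartheta$ by a formal exponential map, as in the study of Atiyah classes in \cite{ka,msx}. Let $S=\operatorname{Sym}_{A_0}\N=\bigoplus_k S^k$. The $A_0$-linear derivation $\vartheta\delta\colon A\to A\otimes_{A_0}S^1$ extends to an $S$-linear derivation $\nabla$ of $A\otimes_{A_0}S$. It has degree $0$ and commutes with $d$. We have $\nabla^k(A)\subset A\otimes_{A_0}S^k$, and this space vanishes in degrees below $2k$. Hence
$$
\Phi\colon A\longrightarrow S,\qquad\Phi(a)=(p\otimes\id)\sum_{k\ge0}\frac{\nabla^k(a)}{k!},
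$$
is well defined, and is a morphism of differential graded algebras. It is the identity on $A_0$. For $w\in W$ we have $\Phi(w)\equiv(p\otimes\id)\vartheta(\delta w)$ modulo $S^{\ge2}$. So $\Phi$ is bijective on indecomposables. Both algebras are connected and free as graded commutative algebras, and thus $\Phi$ is an isomorphism.

Finally, $S/A_0^+S=(\Lambda W,0)$ is a quotient of $A$. It has finite category by (C1), which forces $W$ to be concentrated in odd degrees.
\end{proof}

\begin{lemma}\label{cancel}
Let $A_0$ be a minimal Sullivan algebra with finite dimensional cohomology. Let $\N_1,\N_2$ be minimal semifree $A_0$-modules on finitely many generators of odd degree. If
$$
\T_{A_0}\oplus\N_1^\sharp\cong\T_{A_0}\oplus\N_2^\sharp
$$
in $D(A_0)$, then $\operatorname{Sym}_{A_0}\N_1\cong\operatorname{Sym}_{A_0}\N_2$.
\end{lemma}

\begin{proof}
The modules $\N_k$ are perfect and have finite dimensional cohomology. So the endomorphism algebras of $\N_k$ and $\N_k^\sharp$ in $D(A_0)$ are finite dimensional. Idempotents split in $D(A_0)$, and hence each $\N_k^\sharp$ is a finite sum of objects with local endomorphism algebras.

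Let $M$ be one of these summands, and let $\Delta$ be the residue division algebra of its endomorphism algebra. For $G\in D(A_0)$, denote by $\mu(G)\in\mathbb N\cup\{\infty\}$ the rank of the composition pairing
$$
\Hom(G,M)\times\Hom(M,G)\longrightarrow\Delta .
$$
This is the supremum of the integers $j$ for which $M^j$ is a summand of $G$. The function $\mu$ is additive on finite sums, and $\mu(\N_k^\sharp)$ is the multiplicity of $M$ in $\N_k^\sharp$.

We claim that $\mu(\T_{A_0})$ is finite. The fibre of $M$ is finite dimensional and concentrated in odd degrees, and it is non-zero by Lemma \ref{conservative}. Let $r$ be its top degree. The operators $\theta_a$ raise degrees, so they all vanish on $\Fib(M)_r$. Suppose that $M^j$ is a summand of $\T_{A_0}$. By (\ref{theta}) and the naturality of $\theta_a$, the space $\Fib(M^j)_r$ embeds in the center $Z(A_0)$. Since $r$ is odd, Lemma \ref{bound}(i) bounds $j$. This proves the claim.

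We may now cancel $\mu(\T_{A_0})$ and obtain $\mu(\N_1^\sharp)=\mu(\N_2^\sharp)$ for every $M$. Hence $\N_1^\sharp\cong\N_2^\sharp$. Dualizing, there is a quasi-isomorphism $\N_1\to\N_2$. By minimality it is bijective on generators, and so it induces an isomorphism of symmetric algebras.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
The minimal Lie model of a finite complex is determined by its minimal Sullivan model \cite[Chapter 10]{book}, which gives (ii)$\Rightarrow$(iii). Realization gives (iii)$\Rightarrow$(i).

Assume (i), and let $A$, $B$ be the minimal Sullivan models of $X$, $Y$. Choose pointed homotopy inverse equivalences
$$
f\colon\langle A\rangle\to\langle B\rangle,\qquad f'\colon\langle B\rangle\to\langle A\rangle .
$$
Let $g\colon B\to A$ and $g'\colon A\to B$ be associated with them as in Theorem \ref{derivative}. We check that $u=gg'$ satisfies the hypotheses of Proposition \ref{linear}. All three follow from Corollary \ref{central}.
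\begin{itemize}
\item[(a)] $H^1(g)$ and $H^1(g')$ are isomorphisms.
\item[(b)] We have $g_*\equiv f_*$ modulo $Z(B)$ and $g'_*\equiv f'_*$ modulo $Z(A)$. Also $f'_*Z(B)=Z(A)$. Therefore $u_*=g'_*g_*\equiv f'_*f_*=\id$ modulo $Z(A)$.
\item[(c)] The isomorphisms $Df$ and $g^!(Df')$ give $\T_A\cong g^!\T_B\cong g^!g'^!\T_A=u^!\T_A$.
\end{itemize}
The same holds for the endomorphism $u'=g'g$ of $B$. With the notation of that proposition,
$$
A=A_0\oplus J\cong\operatorname{Sym}_{A_0}\N,\qquad B=B_0\oplus J'\cong\operatorname{Sym}_{B_0}\N' .
$$

Since $gu'=ug$ and $g'u=u'g'$, the morphisms $g$ and $g'$ respect the two Fitting decompositions. Their composites are bijective on $A_0$ and $B_0$. So $g$ restricts to an isomorphism $g_0\colon B_0\to A_0$, and $pg=g_0p'$, where $p'\colon B\to B_0$ is the projection. Apply $p^!$ to the isomorphism $Df$:
$$
\T_{A_0}\oplus\N^\sharp\cong p^!\T_A\cong p^!g^!\T_B\cong g_0^!p'^!\T_B\cong\T_{A_0}\oplus(g_0^*\N')^\sharp .
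$$
The cohomology of $A_0$ is finite dimensional, as it is a retract of that of $A$. Lemma \ref{cancel} therefore yields
$$
A\cong\operatorname{Sym}_{A_0}\N\cong\operatorname{Sym}_{A_0}(g_0^*\N')\cong\operatorname{Sym}_{B_0}\N'\cong B .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem $\ref{continuity}$]
By Corollary \ref{central}, the morphism $g$ above has the first property. If $Z(A)=0$, then $Z(B)=0$ as well. By Proposition \ref{linear} both $gg'$ and $g'g$ are automorphisms, and so $g$ is an isomorphism.
\end{proof}

\section{Models and rational homology equivalences}\label{example}

This section proves Theorem \ref{zigzag}. The obstruction is a twisted signature, of the kind familiar from homology surgery \cite{cs}. Phenomena invisible to the nilpotent tower were studied, for $3$-manifolds and integral homology, by Cha and Orr \cite{co}.

Let $t$, $y$, $w$ be the homotopy classes of the three spheres in $S^1\vee S^2\vee S^3$. Let $X$ and $X'$ be obtained from this wedge by attaching a $4$-cell along
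$$
(t-1)w+[y,y]\qquad\text{and}\qquad(t-1)w+2[y,ty]-[y,y]
$$
respectively.

\begin{lemma}\label{samemodel}
The minimal Lie models of $X$ and $X'$ are isomorphic.
\end{lemma}

\begin{proof}
Cell attachments correspond to free extensions of Lie models, and the fundamental group acts through the exponential of the adjoint action \cite[Chapters 7 and 8]{book}. So, after normalizing signs, both models have the form $\libc(x,y,w,c)$. The generators have degrees $0,1,2,3$, the first three are cycles, and
$$
\partial c=(e^{\ad x}-1)w+[y,y],\qquad \partial'c=(e^{\ad x}-1)w+2[y,e^{\ad x}y]-[y,y].
$$
The part of $\libc(x,y)$ which is quadratic in $y$ is isomorphic to the space of symmetric power series in two variables, through
$$
[a(\ad x)y,\,b(\ad x)y]\longmapsto\tfrac12\bigl(a(x_1)b(x_2)+a(x_2)b(x_1)\bigr).
$$
Under this isomorphism $\ad x$ is multiplication by $x_1+x_2$.

Let $h(s)=(e^s+e^{-s}-1)^{1/2}\in\bq[[s]]$. It is an even series with constant term $1$. The series $h(x_1)h(x_2)$ and $e^{x_1}+e^{x_2}-1$ agree when $x_1+x_2=0$, so their difference is divisible by $e^{x_1+x_2}-1$. Hence there is an element $r$, quadratic in $y$, such that
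$$
[h(\ad x)y,\,h(\ad x)y]-2[y,e^{\ad x}y]+[y,y]=(e^{\ad x}-1)r .
$$
The automorphism which fixes $x$ and $c$, and is given on the other generators by $y\mapsto h(\ad x)y$ and $w\mapsto w-r$, carries $\partial$ to $\partial'$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{zigzag}$]
Let $S$ be any connected space with $\dim H_1(S;\bq)=1$. Let $R$ be the rational group algebra of the group $H_1(S;\bq)$, with augmentation ideal $I$, fraction field $K$, and standard involution $a\mapsto\bar a$. The $I$-adic completion $\widehat R$ is a power series ring in one variable, and $\widehat K=\widehat R\otimes_RK$ is its fraction field. Put
$$
C=C_*(S;R),\qquad\widehat C=\varprojlim_n C/I^nC,\qquad E(S)=H_2(\widehat C)\otimes_RK .
$$
Then $E(S)$ is a vector space over $\widehat K$.

The diagonal induces a natural chain map $C_*(S;\bq)\to C\otimes_R\overline C$, where the bar indicates that the module structure is twisted by the involution. Map $C$ to $\widehat C\otimes_RK$ and use the K\"unneth formula over the field $K$. We obtain a natural homomorphism
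$$
\kappa_S\colon H_4(S;\bq)\longrightarrow E(S)\otimes_K\overline{E(S)} .
$$
A rational homology equivalence identifies the rings $R$. It induces quasi-isomorphisms on the complexes $C/I^nC$, by induction on $n$, and hence on $\widehat C$. The following property is therefore invariant under zigzags of rational homology equivalences:
\begin{itemize}
\item[$(*)$] The image of $\kappa_S$ is spanned over $\bq$ by $v\otimes v$, for some non-zero $v\in E(S)$.
\end{itemize}

For both $X$ and $X'$, the $2$-cell $y$ spans a direct summand of the cellular chain complex with coefficients in $R$. So $E=\widehat K\,y$. Also $H_4$ is spanned by the $4$-cell. A Whitehead product $[y,t^jy]$ in the attaching map contributes
$$
y\otimes t^jy+t^jy\otimes y=(t^j+t^{-j})\,y\otimes y
$$
to the diagonal of this cell, up to a sign which is independent of $j$. The term $(t-1)w$ contributes nothing in bidegree $(2,2)$. Thus the image of $\kappa_X$ is spanned by $y\otimes y$, and $X$ satisfies $(*)$. The image of $\kappa_{X'}$ is spanned by $(t+t^{-1}-1)\,y\otimes y$.

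Suppose that $X'$ satisfies $(*)$. Then
$$
(t+t^{-1}-1)\,y\otimes y=q\,(ay)\otimes(ay)
$$
for some $a\in\widehat K$ and $q\in\bq^\times$. The tensor product is taken over $K$, so this equality of non-zero decomposable tensors forces $a\in K$. Consequently
$$
t+t^{-1}-1=q\,a\bar a .
$$
Now $a\in\bq(t^{1/n})$ for some $n$. Substitute for $t^{1/n}$ the complex numbers of modulus $1$, avoiding the finitely many poles. The right hand side is $q|a|^2$, which does not change sign. The left hand side takes both signs. This contradiction shows that $X$ and $X'$ are not joined by rational homology equivalences. By Lemma \ref{samemodel}, their models are isomorphic.
\end{proof}

\end{document}
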